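\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prps}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfnt}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{exm}[thrm]{Example}
\numberwithin{equation}{section}

\title{Cubic Matrix Field Theory in Any Spectral Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cubic matrix field theory, or renormalised Kontsevich model, has been solved in all genera for spectral dimension $\D<8$. Beyond this bound it is regarded as nonrenormalisable. We extend the solution to every finite $\D$.

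For an arbitrary spectral measure, we adjust a real polynomial potential of degree at most $\max(3,\lfloor\D/2\rfloor)$ and one Gaussian contact term such that all correlation functions of all genera converge when the cut-off is removed. The limit is interacting. It obeys the formulae known for $\D<8$, with finitely many Kontsevich times turned into free parameters.

We also show that, within this class of actions, the counterterms are needed. The critical dimension for a cubic potential is $10$. For spectra obeying Weyl's law, the degree has to be at least $(\D+8)/6$. On the Moyal space of dimension $\geq10$, the contact term cannot be omitted for any degree.
\end{abstract}

\section{Introduction}

A matrix field theory is a Hermitian matrix model whose kinetic term is built from a positive unbounded operator $E$. This paper is concerned with the cubic model
\begin{equation}\label{eq:cubic}
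S[\Phi]=V\,\Tr\Big(E\Phi^2+\frac{\lambda}{3}\Phi^3\Big),
\end{equation}
and with the question of which operators $E$ allow its cut-off to be removed.

\subsection{Quantum Field Theory on Noncommutative Geometry}

At each genus, the model depends on $E$ only through the spectral measure $\rho$, which is the eigenvalue counting measure divided by $V$. We admit any positive, locally finite measure $\rho$ on $[E_0,\infty)$, where $E_0>0$. Its \emph{spectral dimension} is
\[
\D:=\inf\Big\{p>0\;:\;\int\frac{\rho(dE)}{E^{p/2}}<\infty\Big\}.
\]
We say that $\rho$ obeys \emph{Weyl's law} if it has a locally bounded density $\rho'$ such that $\rho'(E)/E^{\D/2-1}$ has a finite positive limit for $E\to\infty$.

The main example is the self-dual scalar field on the Moyal space of even dimension $\D$. In the large-$V$ limit it has
\begin{equation}\label{eq:moyal}
\rho(dE)=\frac{(E-\frac12)^{\D/2-1}}{(\D/2-1)!}\,dE,\qquad E\geq\tfrac12,
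\end{equation}
see \cite[Ch.~2]{Hock}. By power counting, the model is just-renormalisable for $\D=6$.

\subsection{The Renormalised Kontsevich Model}

For finite matrices, \eqref{eq:cubic} is the model of Kontsevich \cite{Kon}. Its planar 1-point function was found by Makeenko and Semenoff \cite{MS}. Grosse and Steinacker renormalised it on the Moyal spaces of dimension $2$, $4$ and $6$, see \cite{GS} and the references there. Grosse, Sako and Wulkenhaar computed all planar correlation functions in these dimensions \cite{GSW}, and Grosse, Hock and Wulkenhaar completed the non-planar sector \cite{GHW}.

The widest range we know of is reached in Hock's thesis \cite[Cor.~3.1, Thms.~3.1 and 3.2]{Hock}. There, all correlation functions are constructed for $\D<8$, and the model is described as nonrenormalisable for $\D\geq8$.

\subsection{Higher Dimensions}

The solution depends on $\rho$ through a sequence of moments, the Kontsevich times. Only finitely many of them diverge for finite $\D$, and one could subtract these by hand. The problem is to produce the subtraction from an action. We show that this is possible with finitely many real counterterms $\Tr(E+\lambda\Phi)^j$, a shift of the field, and a constant subtracted from the planar 2-point function (Theorem~\ref{thm:main}). No regularity of $\rho$ is assumed, and the coupling constant is kept fixed. Theorem~\ref{thm:converse} gives converse statements. In particular, it identifies $\D=8$ as the dimension where the contact term first appears for a cubic potential.

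The construction uses the topological recursion of Eynard and Orantin \cite{EO}. For the Kontsevich model with a polynomial potential \cite{KMMMZ}, this recursion was proved by Belliard, Charbonnier, Eynard and Garcia-Failde \cite{BCEG}. We tune the potential such that the divergent part of the planar 1-point function becomes a linear function of $E^2$, which the recursion does not see. The higher couplings create additional ramification points, and the main task is to show that these decouple.

Tuning a polynomial potential to a degenerate point goes back to Kazakov's multicritical matrix models \cite{Kaz}. The idea that a large-$N$ resummation can overcome power counting is due to Parisi \cite{Par}. Limits of topological recursion are studied in general in \cite{EO,BBCKS}. We give a direct proof for the limit needed here.

\subsection{Outline of the Paper}

Sec.~\ref{sec:model} defines the model, recalls its solution at finite cut-off and states the two theorems. In Sec.~\ref{sec:ren} the counterterms are constructed and the cut-off is removed. The converse statements are proved in Sec.~\ref{sec:nec}. Sec.~\ref{sec:out} lists what remains open.

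\section{Matrix Field Theory with Polynomial Counterterms}\label{sec:model}

\subsection{Action and Correlation Functions}

Let $\rho_\Lambda$ be the restriction of $\rho$ to $[E_0,\Lambda]$. For a finite diagonal matrix $E$ we have $\rho_\Lambda=\frac1V\sum_p\delta_{E_p}$. Given a real polynomial $U$ and $\kappa\in\R$, we consider
\begin{equation}\label{eq:action}
\begin{split}
S[\Phi]&=\frac{V}{\lambda^2}\Tr\Big(U(E+\kappa E^2+\lambda\Phi)-\lambda E^2\Phi\Big),\\
\Z[J]&=e^{-\frac{V\kappa}{2}\Tr J^2}\int D\Phi\;e^{-S[\Phi]+V\Tr(J\Phi)}.
\end{split}
\end{equation}
As in \cite{Hock}, the integral is understood through its expansion in ribbon graphs.

The choice $U(Y)=Y^3/3$, $\kappa=0$ gives \eqref{eq:cubic} up to a constant. A general cubic $U$ with $\kappa=0$ gives the field, mass and tadpole renormalisation of \cite[Ch.~3]{Hock}. The parameter $\kappa$ shifts the field by a multiple of $E^2$ and subtracts $\kappa$ from the planar 2-point function. We call it the \emph{contact term}. For $\kappa<0$, the prefactor in \eqref{eq:action} adds an independent Gaussian matrix to $\Phi$.

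Take $b$ boundary components of lengths $N_1,\dots,N_b$, with $N=\sum_\beta N_\beta$ pairwise different indices $p^\beta_i$. The correlation functions are defined by
\[
\sum_{g\geq0}V^{-2g}G^{(g)}\big(E_{p^1_1},\dots,E_{p^1_{N_1}}\big|\dots\big|E_{p^b_1},\dots,E_{p^b_{N_b}}\big)
=V^{b-2}\prod_{\beta,i}\frac{\partial}{\partial J_{p^\beta_ip^\beta_{i+1}}}\log\Z[J]\Big|_{J=0},
\]
where $p^\beta_{N_\beta+1}=p^\beta_1$.

The substitution $Y=E+\kappa E^2+\lambda\Phi$ gives $\log\Z[J]=\F(E^2+\lambda J)-\frac V\lambda\Tr(JE)+\mathrm{const}$, with
\[
\F(A)=\log\int DY\,e^{-\frac{V}{\lambda^2}\Tr(U(Y)-AY)}-\frac{V\kappa}{2\lambda^2}\Tr A^2.
\]
This is a function of the eigenvalues $A_p$ of $A$. For different indices, we expand at $A=E^2$
\[
\frac{\partial^b\F}{\partial A_{p^1}\cdots\partial A_{p^b}}
=\sum_{g\geq0}\Big(\frac{V}{\lambda^2}\Big)^{2-2g-b}W_{g,b}(A_{p^1},\dots,A_{p^b}).
\]
Here $W_{g,b}$ collects the graphs of genus $g$, and every closed face is integrated with $\lambda^2\rho_\Lambda$.

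\begin{lemma}\label{lem:dd}
Let $\Delta_\beta$ be the divided difference in the $\beta$-th argument at the $N_\beta$ points $E^2_{p^\beta_i}$. Then
\begin{equation}\label{eq:dd}
G^{(g)}=\lambda^{4g+2b+N-4}\,\Delta_1\cdots\Delta_b\,W_{g,b}-\delta_{g,0}\,\delta_{N,1}\frac{E_{p^1_1}}{\lambda}.
\end{equation}
\end{lemma}
\begin{proof}
Keep only the entries of $J$ along the $b$ cycles. For a cycle $p_1,\dots,p_m$, put $\mathbb J=J_{p_1p_2}\cdots J_{p_mp_1}$. The corresponding block of $A+\lambda J$ has characteristic polynomial $\prod_i(\zeta-A_{p_i})-\lambda^m\mathbb J$. To first order in $\mathbb J$, the eigenvalue $A_{p_i}$ therefore moves by $\lambda^m\mathbb J/\prod_{l\neq i}(A_{p_i}-A_{p_l})$. The chain rule gives \eqref{eq:dd}. Coinciding eigenvalues follow by continuity.
\end{proof}

For cubic $U$, this is \cite[Prop.~3.3]{Hock}.

\subsection{Link to Topological Recursion}

Let $x$ be a polynomial whose critical points $a$ are simple. Let $\sigma_a$ be the local involution at $a$ which preserves $x$, and let $y$ be holomorphic near each $a$ with $y'(a)\neq0$. Topological recursion \cite{EO} starts from $\omega_{0,2}=dz_1dz_2/(z_1-z_2)^2$ and defines, for $2g+b-1>0$ and $I=\{z_1,\dots,z_b\}$,
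\begin{equation}\label{eq:TR}
\begin{split}
\omega_{g,b+1}(z_0,I)=\sum_a\Res_{z=a}\;&\frac{\big(\frac1{z_0-z}-\frac1{z_0-\sigma_az}\big)dz_0}{2\,(y(z)-y(\sigma_az))\,dx(z)}
\Big[\omega_{g-1,b+2}(z,\sigma_az,I)\\
&+\sum_{\substack{g_1+g_2=g\\I_1\uplus I_2=I}}^{\prime}\omega_{g_1,|I_1|+1}(z,I_1)\,\omega_{g_2,|I_2|+1}(\sigma_az,I_2)\Big].
\end{split}
\end{equation}
The prime excludes the terms containing $\omega_{0,1}$.

\begin{thrm}[{\cite[Sec.~3]{BCEG}}]\label{thm:BCEG}
Expand the $Y$-integral about a non-degenerate diagonal critical point. Let the polynomial $x$, the solutions $t=t(E)$ of $x(t)=E^2$, and
\begin{equation}\label{eq:y}
y(z)=Kz+y_0-\lambda^2\int\frac{\rho_\Lambda(dE)}{x'(t)(t-z)}
\end{equation}
satisfy
\begin{equation}\label{eq:U}
U'(y(z))=x(z)+O(1/z)\qquad\text{for }z\to\infty.
\end{equation}
Assume that at $\lambda=0$ we have $y(z)=z$, the zeros of $x'$ are simple, and the chosen critical point is $\mathrm{diag}(t(E_p))$. Write $A_i=x(z_i)$, with $z_i$ on the same branch as $t$. Then, as formal series in $\lambda^2$,
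\begin{gather*}
W_{0,1}=y(z_1)+\lambda^2\int\frac{\rho_\Lambda(dE)}{E^2-A_1}-\kappa A_1,\qquad
W_{0,2}=\frac{\partial^2}{\partial A_1\partial A_2}\log\frac{z_1-z_2}{A_1-A_2},\\
W_{g,b}=\frac{\omega_{g,b}(z_1,\dots,z_b)}{dx(z_1)\cdots dx(z_b)}\qquad\text{for }2g+b-2>0.
\end{gather*}
\end{thrm}

The expansion parameter of \cite{BCEG} is $\alpha^{-1}=\lambda^2/V$, and $K=1$, $y_0=0$ is arranged there by an affine change of $z$. The term $-\kappa A_1$ is immediate from the definition of $\F$. The theorem is stated there for finite matrices. At each order in $\lambda^2$, both sides are polynomial and weakly continuous in $\rho_\Lambda$, so it extends to all our measures.

We use this theorem in the opposite direction: we prescribe $x$ and read off $U$.

\begin{dfnt}\label{def:bare}
A \emph{bare model of degree $d$} consists of real constants $K-1$, $y_0$, $\kappa$, each proportional to $\lambda^2$, and a real $\lambda$-independent polynomial
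\[
x(z)=z^2-c+\sum_{j=3}^{d-1}X_jz^j,\qquad E_0^2+c>0.
\]
We require that $K\neq0$, that $x'$ has simple zeros, and that $x'>0$ on an interval $(0,T]$ with $x(T)=\Lambda^2$. The solution $t(E)$ is taken in $(0,T]$.
\end{dfnt}

Condition \eqref{eq:U} is a triangular linear system for the coefficients of $U'$. It determines a real potential of degree at most $d$, with $U'=x$ at $\lambda=0$. The Hessian at $\lambda=0$ is positive because $x$ is increasing.

Since $y$ is affine in $\lambda^2$, every $W_{g,b}$ is a rational function of $\lambda^2$. Poles can occur only where $y'$ vanishes at a zero of $x'$. These rational functions sum the perturbation series, and they are the correlation functions of the bare model.

From now on we regard $W_{0,1}$ as a function of $z$. With brackets denoting divided differences,
\begin{equation}\label{eq:W01}
\begin{split}
W_{0,1}(z)&=Kz+y_0-\kappa x(z)+\lambda^2w(z),\qquad w(z)=\int\rho_\Lambda(dE)\,w_E(z)=\sum_{j\geq0}w_jz^j,\\
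w_E(z)&=\frac1{E^2-x(z)}-\frac1{x'(t)(t-z)}=\frac{x[t,t,z]}{x'(t)\,x[t,z]}.
\end{split}
\end{equation}

\subsection{Renormalisation}

\begin{dfnt}\label{def:ren}
Fix $\lambda\in\R\setminus\{0\}$. A \emph{renormalisation of degree $d$} is a family of bare models of degree $d$, one for every large $\Lambda$, with the following properties for $\Lambda\to\infty$:
\begin{enumerate}\itemsep0pt
\item $X_j\to0$, and $c$ tends to a limit larger than $-E_0^2$;
\item $W_{0,1}$ is holomorphic in a fixed disc about $z=0$ and converges uniformly there;
\item every $G^{(g)}$ converges locally uniformly for arguments in $[E_0,\infty)$.
\end{enumerate}
\end{dfnt}

For $\D<\infty$, let $n\geq2$ be the smallest integer with $\int\rho(dE)/E^{n+2}<\infty$. Then $n\leq\max(2,\lfloor\D/2\rfloor-1)$. In particular, $\D<8$ implies $n=2$, and $\D<10$ implies $n\leq3$.

\begin{thrm}\label{thm:main}
Let $\rho$ have finite spectral dimension. Choose $c>-E_0^2$, a real polynomial $q(z)=\sum_{j<n}q_jz^j$, and $\lambda\in\R\setminus\{0\}$ with $1+\lambda^2q_1>0$. Put $e=\sqrt{E^2+c}$ and
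\begin{equation}\label{eq:W}
W(z):=z+\lambda^2q(z)+\lambda^2\int\rho(dE)\,\frac{(-z)^n}{2e^{n+1}(e+z)}.
\end{equation}
Then there is a renormalisation of degree
\[
d=3\quad\text{if }n\leq3,\qquad d=n+1\leq\lfloor\D/2\rfloor\quad\text{if }n\geq4,
\]
with $\kappa=0$ if $n=2$, whose limit is given by \eqref{eq:dd} with $z_i=\sqrt{A_i+c}$ and
\[
W_{0,1}=W(z_1),\qquad W_{0,2}=\frac1{4z_1z_2(z_1+z_2)^2}.
\]
All other $W_{g,b}$ are produced by topological recursion from $x(z)=z^2-c$ and $y(z)=W(z)$.
\end{thrm}

\begin{thrm}\label{thm:converse}
Fix $\lambda\in\R\setminus\{0\}$.
\begin{enumerate}\itemsep0pt
\item[(i)] A renormalisation of degree $3$ exists if and only if $\int\rho(dE)/E^5<\infty$. One with $\kappa=0$ exists if and only if $\int\rho(dE)/E^4<\infty$.
\item[(ii)] If $\rho$ obeys Weyl's law and has a renormalisation of degree $d$, then $\D\leq6d-8$.
\item[(iii)] If $\rho$ obeys Weyl's law and $\D\geq10$ is an even integer, then there is no renormalisation with $\kappa=0$, whatever its degree.
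\end{enumerate}
\end{thrm}

\section{Solution in Any Spectral Dimension}\label{sec:ren}

This section proves Theorem~\ref{thm:main}. We keep $c$ fixed and use $e=\sqrt{E^2+c}\geq e_0:=\sqrt{E_0^2+c}$ as integration variable. The cut-off becomes $\Lambda_c=\sqrt{\Lambda^2+c}$. Once $x$ and $\kappa$ are chosen, we always set
\begin{equation}\label{eq:Ky}
K=1+\lambda^2(q_1-w_1),\qquad y_0=\lambda^2(q_0-w_0)-\kappa c.
\end{equation}
Then $W_{0,1}(z)=\lambda^2q_0+(1+\lambda^2q_1)z+O(z^2)$. Moreover $K>0$, because $w_1=-\int\rho_\Lambda/(x'(t)t^2)\leq0$. We write
\[
R_\Lambda(z):=w(z)-\sum_{j<n}w_jz^j,\qquad R(z):=\int\rho(de)\,\frac{(-z)^n}{2e^{n+1}(e+z)}.
\]

\subsection{The Cubic Potential}

Let $n\leq3$ and $x(z)=z^2-c$. Then $w_E(z)=1/(2e(e+z))$. Take $\kappa=0$ for $n=2$, and $\kappa=\lambda^2(w_2-q_2)$ for $n=3$. This gives $W_{0,1}=z+\lambda^2(q+R_\Lambda)$, which tends to $W$ by dominated convergence, locally uniformly on $\C\setminus(-\infty,-e_0]$.

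Near $z=0$, the difference $y-W_{0,1}$ is an even function. Hence $y$ can be replaced by $W_{0,1}$ in \eqref{eq:TR}. Each $\omega_{g,b}$ depends polynomially on finitely many Taylor coefficients of $W_{0,1}$ and on $1/(1+\lambda^2q_1)$, so it converges. This proves the theorem for $n\leq3$.

\subsection{Light and Heavy Modes}

Now let $n\geq4$. By minimality of $n$,
\begin{equation}\label{eq:moments}
\int\frac{\rho(de)}{e^{n+2}}<\infty,\qquad\int\frac{\rho(de)}{e^4}=\infty.
\end{equation}
We deform $z^2$ at a large scale $M$, which will be determined together with the coefficients $\xi_j$:
\begin{equation}\label{eq:ansatz}
x(z)+c=M^2X(z/M),\qquad X(u)=u^2+\sum_{j=3}^{n-1}\xi_ju^j+u^n,\qquad|\xi_j|\leq\epsilon:=n^{-2}.
\end{equation}
For $\tau\geq0$, both $X(\tau)$ and $\tau X'(\tau)$ lie between $\frac12(\tau^2+\tau^n)$ and $(n+1)(\tau^2+\tau^n)$. Thus $X(\tau)=s^2$ has a unique positive solution for each $s>0$, and
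\begin{equation}\label{eq:tau}
\tau X'(\tau)\asymp s^2,\qquad\tau\asymp\min(s,s^{2/n}).
\end{equation}
Here and below, constants without a subscript $L$ do not depend on $\xi$, $M$, $\Lambda$ or $L$. Define
\[
\varphi_s(u):=\frac1{s^2-X(u)}-\frac1{X'(\tau)(\tau-u)},\qquad h(s):=\frac1{\tau^3X'(\tau)}.
\]
With $s=e/M$, we have $t=M\tau$ and $w_E(z)=M^{-2}\varphi_s(z/M)$.

\begin{lemma}\label{lem:modes}
\begin{enumerate}\itemsep0pt
\item[(a)] For each $L\geq1$ there are $c_L,C_L>0$ such that, for $s\leq L$, the function $\varphi_s$ is holomorphic and bounded by $C_Ls^{-2}$ on $|u|\leq c_Ls$. Moreover $\tau h(s)\leq C_Ls^{-3}$.
\item[(b)] There is $L_0\geq1$ such that, for $s\geq L_0$, we have $h(s)\asymp s^{-2-4/n}$, the function $\varphi_s$ is holomorphic on $|u|\leq1$, and uniformly on this disc
\[
\varphi_s(u)=\varphi_s(0)+\varphi_s'(0)\,u-h(s)\big(u^2+O(s^{-2/n})\big).
\]
\end{enumerate}
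\end{lemma}
\begin{proof}
(a) For $s\leq L$, the ratio $\tau/s$ is bounded above and below. Choose $c_L$ such that $|X(u)|\leq s^2/2$ and $|u|\leq\tau/2$ on the disc, and use \eqref{eq:tau}.

(b) Choose $L_0$ such that $|X(u)|\leq s^2/2$ on $|u|\leq1$ and $\tau\geq2$. The first term of $\varphi_s$ is $s^{-2}+O(s^{-4})$, has no linear term, and $s^{-4}=O(h(s)s^{-2/n})$. The second term minus its Taylor polynomial of degree one is
\[
-h(s)\,u^2\frac{\tau}{\tau-u}=-h(s)\,u^2\big(1+O(s^{-2/n})\big).\qedhere
\]
\end{proof}

For $L\geq L_0$, we call a mode \emph{light} if $e\leq LM$ and \emph{heavy} otherwise. Put
\[
H_L:=M^{-n-2}\int_{e>LM}\rho_\Lambda(de)\,h(e/M),\qquad\Psi_j:=M^{j-n}(w_j-q_j).
\]
Let $o_L(1)$ denote a quantity which tends to $0$ for $M\to\infty$ at fixed $L$, uniformly in $\xi$ and $\Lambda$. For $j<n$, dominated convergence and \eqref{eq:moments} give
\begin{equation}\label{eq:light}
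M^{-n-2}\int_{e\leq LM}\rho(de)\,s^{-j-2}=\int_{e\leq LM}\Big(\frac eM\Big)^{n-j}\frac{\rho(de)}{e^{n+2}}=o_L(1).
\end{equation}
We have $M^{j-n}w_j=M^{-n-2}\int\rho_\Lambda(de)\,[u^j]\varphi_s(u)$. Lemma~\ref{lem:modes}, Cauchy's estimates and \eqref{eq:light} therefore yield
\begin{equation}\label{eq:Psi}
\begin{split}
\Psi_2&=-\big(1+O(L^{-2/n})\big)H_L+o_L(1),\\
\Psi_j&=O(L^{-2/n})\,H_L+o_L(1)\qquad\text{for }3\leq j<n.
\end{split}
\end{equation}

\subsection{Choice of the Counterterms}

We fix an auxiliary parameter $\beta>0$, which will be removed at the end. Set $\xi_2:=1$.

\begin{prps}\label{prop:tune}
For all large $\Lambda$ there are $M$ and $\xi_3,\dots,\xi_{n-1}$ such that
\begin{equation}\label{eq:tune}
w_j+\beta M^{n-j}\xi_j=q_j\qquad\text{for }2\leq j<n.
\end{equation}
For $\Lambda\to\infty$, they satisfy $M\to\infty$, $\xi_j\to0$ for $j\geq3$, and
\begin{equation}\label{eq:H}
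\limsup_{\Lambda\to\infty}|H_L-\beta|=O(\beta L^{-2/n})\qquad\text{for all large }L.
\end{equation}
\end{prps}
\begin{proof}
The equations read $\Psi_j+\beta\xi_j=0$. With $m:=\max(\beta,-\Psi_2)$, they are equivalent to
\[
F_2:=\Psi_2+\beta=0,\qquad F_j:=\Psi_j+m\,\xi_j=0\quad\text{for }3\leq j<n.
\]
For fixed $\Lambda$, these are continuous functions of $(M,\xi)$.

Choose $L$ such that the terms $O(L^{-2/n})$ in \eqref{eq:Psi} are at most $\epsilon/4$ in modulus. Then choose $M_0$ such that the terms $o_L(1)$ are at most $\epsilon\beta/8$ in modulus for $M\geq M_0$. Consider the box $M_0\leq M\leq\Lambda_c$, $|\xi_j|\leq\epsilon$. The first line of \eqref{eq:Psi} gives $H_L\leq2m$ on this box. On its faces, the signs are as follows.
\begin{itemize}\itemsep0pt
\item For $j\geq3$ we have $|\Psi_j|\leq\epsilon m/2+\epsilon\beta/8<\epsilon m$. So $F_j$ has the sign of $\xi_j$ at $\xi_j=\pm\epsilon$.
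\item At $M=\Lambda_c$ there are no heavy modes. So $H_L=0$ and $F_2>0$.
\item Since $h(s)\geq s^{-4}/C$ for heavy modes, \eqref{eq:moments} shows that $H_L\to\infty$ for $\Lambda\to\infty$, uniformly in $\xi$ and in bounded $M\geq M_0$. So $F_2<0$ at $M=M_0$ for large $\Lambda$.
\end{itemize}
By the Poincar\'e--Miranda theorem \cite{Mir}, the $F_j$ have a common zero in the box.

At this zero $H_L\leq2\beta$, so the third item forces $M\to\infty$. Now \eqref{eq:Psi} can be applied with any large $L$. Its first line, with $\Psi_2=-\beta$, gives \eqref{eq:H}. Its second line then gives $\limsup|\xi_j|=O(L^{-2/n})$ for $j\geq3$. As $L$ is arbitrary, $\xi_j\to0$.
\end{proof}

We take this solution, put
\[
\kappa:=-\lambda^2\beta M^{n-2},
\]
and define $K$ and $y_0$ by \eqref{eq:Ky}. Inserting \eqref{eq:tune} into \eqref{eq:W01} gives
\begin{equation}\label{eq:Wtuned}
W_{0,1}(z)=z+\lambda^2\big(q(z)+\beta z^n+R_\Lambda(z)\big).
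\end{equation}
Since $M\to\infty$, the polynomial $x$ tends to $z^2-c$ coefficientwise.

\subsection{The Spectral Curve at Both Scales}

\begin{prps}\label{prop:curve}
For $\Lambda\to\infty$, we have
\begin{enumerate}\itemsep0pt
\item[(a)] $R_\Lambda\to R$, locally uniformly on $\C\setminus(-\infty,-e_0]$;
\item[(b)] $y(Mu)=y(0)+(1+\lambda^2q_1)Mu-\lambda^2M^nu^2B_\Lambda(u)$, where $B_\Lambda$ is independent of $\lambda$ and tends to $\beta$, locally uniformly on $\C\setminus[0,\infty)$.
\end{enumerate}
\end{prps}
\begin{proof}
(a) Let $z$ range over a compact set. The function $R_\Lambda$ is the integral of the Taylor remainder of order $n$ of $w_E$. We split this integral at $e=e_1$ and $e=LM$.

By Lemma~\ref{lem:modes}(b), the heavy modes contribute $O(|z|^nL^{-2/n}H_L)$. By \eqref{eq:H}, this is small for large $L$.

For fixed $L$, take $e_1$ so large that $|z|\leq c_Le_1/2$. By Lemma~\ref{lem:modes}(a), the modes with $e_1<e\leq LM$ contribute at most $C_L'|z|^n\int_{e>e_1}\rho(de)/e^{n+2}$. This is small for large $e_1$, and so is the corresponding tail of $R$.

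For $e\leq e_1$, the last expression in \eqref{eq:W01} tends to $1/(2e(e+z))$. The convergence is uniform in $e$, on the compact set and on a disc about $0$. Hence the Taylor remainders converge as well.

(b) Subtract from \eqref{eq:y} its Taylor polynomial of degree one and use \eqref{eq:Ky}. This gives the stated form, with
\[
B_\Lambda(u)=M^{-n-2}\int\rho_\Lambda(de)\,h(s)\,\frac{\tau}{\tau-u}.
\]
On a compact subset of $\C\setminus[0,\infty)$, the distance $|\tau-u|$ is bounded below. By Lemma~\ref{lem:modes}(a) and \eqref{eq:light} with $j=1$, the light modes contribute $o_L(1)$. The heavy modes contribute $(1+O(L^{-2/n}))H_L$. Now use \eqref{eq:H}.
\end{proof}

Because $X\to u^2+u^n$, the zeros of $x'$ are $0$ and $n-2$ \emph{far} points $a=Mu_a$. The numbers $u_a$ tend to the roots of $nu^{n-2}=-2$. These roots are simple and lie outside $[0,\infty)$. By Proposition~\ref{prop:curve}(b),
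\begin{equation}\label{eq:yprime}
y'(0)=1+\lambda^2q_1,\qquad y'(a)=1+\lambda^2q_1-2\lambda^2\beta M^{n-1}\big(u_a+o(1)\big),
\end{equation}
where $o(1)$ is independent of $\lambda$.

For large $\Lambda$, we have therefore constructed a bare model of degree $n+1$. None of the numbers \eqref{eq:yprime} vanishes for any coupling constant between $0$ and $\lambda$. Thus the sum of the perturbation series continues to $\lambda$ along the real axis without meeting a pole.

\subsection{Decoupling of the Far Ramification Points}

\begin{prps}\label{prop:dec}
For $2g+b-2>0$, the form $\omega_{g,b}$ of the bare model converges locally uniformly on $(\C\setminus\{0\})^b$. The limit is the form $\omega_{g,b}$ of the curve $x=z^2-c$, $y=W(z)+\lambda^2\beta z^n$.
\end{prps}
\begin{proof}
Put $\ell_0=1$, and $\ell_a=M$ for the far points. At each zero $a$ of $x'$, we use the coordinate $v=(z-a)/\ell_a$ and the forms
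\[
\eta_{a,k}(z):=\frac{\ell_a^k\,dz}{(z-a)^{k+1}}=\frac{dv}{v^{k+1}},\qquad k\geq1.
\]
For $z$ near $a$, with $\sigma_a$ written in the coordinate $v$,
\begin{gather*}
\Big(\frac1{z_0-z}-\frac1{z_0-\sigma_az}\Big)dz_0=\sum_{k\geq1}\big(v^k-\sigma_a(v)^k\big)\,\eta_{a,k}(z_0),\\
\omega_{0,2}(z,z_i)=\sum_{k\geq1}kv^{k-1}dv\;\eta_{a,k}(z_i),\qquad
\omega_{0,2}(z,\sigma_az)=\frac{dv\,d\sigma_a(v)}{(v-\sigma_a(v))^2}.
\end{gather*}
By induction, \eqref{eq:TR} expresses $\omega_{g,b}$ as a linear combination of products $\prod_i\eta_{a_i,k_i}(z_i)$, with the $k_i$ bounded in terms of $g$ and $b$. The coefficients are $\Lambda$-independent polynomials in finitely many Laurent coefficients, at $v=0$, of three kinds of functions. We check that all of these are bounded.

\emph{The involutions $\sigma_a(v)$.} They converge, because $x\to z^2-c$ and $X\to u^2+u^n$ have non-degenerate critical points. In particular $\sigma_0(z)\to-z$.

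\emph{The functions $\eta_{a',k}/dv$ near $a\neq a'$.} If both points are far, this is $(v+u_a-u_{a'})^{-k-1}$, which converges. If one of them is $0$, it is $O(1/M)$ on a fixed disc.

\emph{The functions $dv/((y-y\circ\sigma_a)\,dx)$.} They have a double pole at $v=0$. At a far point, their Laurent coefficients are $O(M^{-n-2})$, by Proposition~\ref{prop:curve}(b) and since $\lambda\neq0$. On a fixed disc about $z=0$, the difference $y-W_{0,1}$ is a holomorphic function of $x(z)$. Hence
\[
y-y\circ\sigma_0=W_{0,1}-W_{0,1}\circ\sigma_0.
\]
By \eqref{eq:Wtuned} and Proposition~\ref{prop:curve}(a), the Laurent coefficients at $0$ converge to those of the limit curve.

Consequently, all coefficients of $\omega_{g,b}$ are bounded. For far $a$, we have $\eta_{a,k}/dz=O(1/M)$ on compact sets, so only the products with $a_1=\dots=a_b=0$ survive. Their coefficients come from the residue at $0$. In this residue, every term which contains a far form $\eta_{a,k}$ at $z$ or $\sigma_0z$ is $O(1/M)$. These coefficients therefore satisfy the recursion of the limit curve up to $o(1)$. Induction on $2g+b$ finishes the proof.
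\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n\geq4$]
On a complex neighbourhood of each compact subset of $[E_0^2,\infty)$, the branch $z=x^{-1}(A)$ tends uniformly to $\sqrt{A+c}$. Hence all $W_{g,b}$ converge uniformly on products of such neighbourhoods. For $W_{0,1}$ this follows from \eqref{eq:Wtuned} and Proposition~\ref{prop:curve}(a), for $W_{0,2}$ from its explicit formula, and otherwise from Proposition~\ref{prop:dec}. Divided differences are Cauchy integrals, so all $G^{(g)}$ converge by Lemma~\ref{lem:dd}.

This proves the theorem with $W+\lambda^2\beta z^n$ in place of $W$, for every $\beta>0$. The limits depend continuously on $\beta\geq0$, and Definition~\ref{def:ren} involves only countably many seminorms. A diagonal choice, with $\beta=\beta(\Lambda)$ tending to $0$ slowly enough, gives the theorem as stated.
\end{proof}

\subsection{Explicit Form of the Solution}

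The variable called $z$ in \cite{Hock} is $2z$ in our notation.

\begin{cor}
For every finite $\D$, the limits with $2g+b-2>0$ are given by the boundary creation operator and the residue formula of \cite[Thms.~3.1 and 3.2]{Hock}, with the Kontsevich times
\[
4^k\varrho_k=[z^{2k+1}]W(z)=
\begin{cases}
\delta_{k,0}+\lambda^2q_{2k+1}&\text{for }2k+1<n,\\[1ex]
\displaystyle-\frac{\lambda^2}{2}\int\frac{\rho(dE)}{e^{2k+3}}&\text{for }2k+1\geq n.
\end{cases}
\]
\end{cor}
\begin{proof}
Those formulae and the recursion \eqref{eq:TR} for $x=z^2-c$ both produce universal polynomials in $\varrho_0^{-1},\varrho_1,\varrho_2,\dots$. They agree for cubic bare models, where they compute the same functions. As $K$ and $\rho_\Lambda$ vary, any finite set of the $\varrho_k$ fills an open set. So the polynomials coincide.
\end{proof}

The limit is not Gaussian. For instance,
\[
G^{(0)}(E_1|E_2|E_3)=-\frac{\lambda^5}{16\varrho_0z_1^3z_2^3z_3^3},\qquad
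G^{(1)}(E)=\frac{\lambda^3\varrho_1}{8\varrho_0^2z^3}-\frac{\lambda^3}{32\varrho_0z^5}.
\]

\begin{exm}[Moyal space of dimension $\D=2n+2$]
Take \eqref{eq:moyal} with $n\geq2$, and $c=0$. Choose $q$ such that the Taylor subtraction in \eqref{eq:W} is moved from $z=0$ to $z=\frac12$. Then $1+\lambda^2q_1>0$ for small $|\lambda|$, and
\[
G^{(0)}(E)=\frac{\lambda}{n!}\Big(\frac12-E\Big)^n\int_0^\infty\frac{t^n\,dt}{(1+2t)(1+t)^n(t+\frac12+E)}.
\]
For $\D=8$, the cubic potential with a contact term suffices. For $\D\geq10$, our potential has degree $\D/2$.
\end{exm}

\begin{rmk}
There is no conflict with power counting, because the cut-off is removed at fixed $\lambda\neq0$ and not order by order in $\lambda$. For $n\geq4$, \eqref{eq:yprime} shows that $y'(a)$ vanishes at values of $\lambda^2$ of size $M^{1-n}$, off the positive axis. These possible poles approach the origin as $\Lambda\to\infty$.
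\end{rmk}

\section{Necessity of the Counterterms}\label{sec:nec}

This section proves Theorem~\ref{thm:converse}. Assume that a renormalisation of degree $d=r+1$ is given, and put $X_j=0$ for $j>r$. The Taylor coefficients of $W_{0,1}$ at $0$ are bounded. By \eqref{eq:W01}, this means
\begin{equation}\label{eq:bdd}
w_j-X_jw_2=O(1)\quad\text{for }j\geq3,\qquad\text{and}\qquad w_j=O(1)\quad\text{for }j\geq2\ \text{ if }\kappa=0.
\end{equation}

\subsection{The Cubic Potential}

For $d=3$, we have $w_j=\frac12(-1)^j\int\rho_\Lambda(dE)\,(E^2+c)^{-(j+2)/2}$. The cases $j=3$ and $j=2$ of \eqref{eq:bdd} show that the two conditions in (i) are necessary. They are sufficient by Theorem~\ref{thm:main}.

\subsection{Reduction to a Single Scale}

Now let $\rho$ obey Weyl's law, and put $\gamma=\D/2$ and $\nu=\gamma/2-1$. Let $M$ be the largest number such that $M\leq\Lambda$ and all $\xi_j:=X_jM^{j-2}$, $j\geq3$, satisfy $|\xi_j|\leq1$. Then $M\to\infty$. Define
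\[
X(u):=\frac{x(Mu)+c}{M^2},\qquad\theta:=\frac TM,\qquad
k(\tau,u):=\frac{X'(\tau)}{X(\tau)-X(u)}-\frac1{\tau-u}=\sum_jk_j(\tau)u^j.
\]
Since $X(\theta)\geq1-o(1)$, the number $\theta$ is bounded away from $0$. The substitution $E^2=x(M\tau)$ gives
\begin{equation}\label{eq:wj}
w_j=M^{\gamma-2-j}\int_{\tau_0}^\theta f(\tau)\,X(\tau)^\nu\,k_j(\tau)\,d\tau,\qquad\tau_0\asymp\frac1M.
\end{equation}
Here $f=\rho'(E)/(2E(E^2+c)^\nu)$ is bounded. It tends to a constant $f_\infty>0$ for $M\tau\to\infty$, uniformly in $\Lambda$.

For $0<\tau\leq\theta$, the polynomial $v\mapsto X(\tau v)$ has supremum $X(\tau)$ on $[0,1]$. All norms on polynomials of degree at most $r$ are equivalent, so
\begin{equation}\label{eq:norm}
\tau^2+\sum_{j\geq3}|\xi_j|\tau^j\leq CX(\tau),\qquad\tau X'(\tau)\leq CX(\tau).
\end{equation}
For bounded $\tau\leq\theta$, we have $X(\tau v)/\tau^2=v^2+O(\tau)$ coefficientwise. For $X=u^2$, the kernel $k$ equals $1/(\tau+u)$. Together with \eqref{eq:norm}, this gives
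\begin{equation}\label{eq:small}
X(\tau)^\nu k_j(\tau)=(-1)^j\,\tau^{\gamma-3-j}\big(1+O(\tau)\big)\qquad\text{for bounded }\tau\leq\theta.
\end{equation}

\begin{lemma}\label{lem:single}
Assume that $\gamma>r+2$, or that $\gamma>4$ and $\kappa=0$. Then $\theta$ is bounded.
\end{lemma}
\begin{proof}
Suppose that $\theta\to\infty$ along a subsequence. By \eqref{eq:norm}, $\theta^2\leq C(\Lambda^2+c)/M^2$, so eventually $M<\Lambda$. After passing to a further subsequence, $|\xi_i|=1$ for a fixed $i$ with $3\leq i\leq r$.

Then \eqref{eq:norm} gives $X(\tau)\geq\tau^3/C$ for $1\leq\tau\leq\theta$. For $j\geq1$, the coefficient of $u^j$ in the first term of $k$ is $O(X'(\tau)/X(\tau)^2)=O(\tau^{-4})$. Hence, for $1\leq\tau\leq\theta$,
\[
k_2=-\tau^{-3}+O(\tau^{-4}),\qquad k_i=O(\tau^{-4}).
\]
Put $\ell=k_i-\xi_ik_2$ under the first assumption, and $\ell=k_2$ under the second. By \eqref{eq:bdd} and \eqref{eq:wj}, the integral $\int_{\tau_0}^\theta fX^\nu\ell\,d\tau$ tends to $0$.

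For a large fixed $L$, the range $\tau\leq L$ gives a bounded contribution, by \eqref{eq:small}. For $\tau\geq L$, the integrand has constant sign and modulus at least $\tau^{\gamma-5}/C$. So the integral diverges, which is a contradiction.
\end{proof}

\subsection{Lower Bound for the Degree}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(ii)]
Suppose that $\D>6d-8$, i.e.\ $\gamma>3r-1$. Then Lemma~\ref{lem:single} applies. Along a subsequence, $X$ and $\theta$ converge, and we keep these letters for the limits. By \eqref{eq:bdd}, \eqref{eq:wj}, \eqref{eq:small} and dominated convergence,
\begin{equation}\label{eq:vanish}
\int_0^\theta X(\tau)^\nu\,k_i(\tau)\,d\tau=0\qquad\text{for }r<i<\gamma-2.
\end{equation}
Introduce the operator $\mathcal D=X(u)\partial_u-\nu X'(u)$ and the function
\[
S(\tau,u):=\frac{X'(u)}{X(\tau)-X(u)}-\frac1{\tau-u}.
\]
Differentiation gives
\begin{equation}\label{eq:ode}
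X(\tau)^\nu\,\mathcal Dk+\partial_\tau\big(X(\tau)^{\nu+1}S\big)=-X(\tau)^\nu\big(X[\tau,\tau,u]+\nu X'[\tau,u]\big).
\end{equation}
Indeed, the contributions of the first terms of $k$ and $S$ cancel, and the second terms produce the right-hand side. This side is a polynomial in $u$ of degree at most $r-2$.

Take the coefficient of $u^j$ in \eqref{eq:ode} for $2r\leq j\leq3r-2$, and integrate over $0<\tau<\theta$. The coefficient of $\mathcal Dk$ is a linear combination of the $k_i$ with $j-r+1\leq i\leq j-1$. These indices lie in the range of \eqref{eq:vanish}. At the lower endpoint, $X(\tau)^{\nu+1}[u^j]S=O(\tau^{\gamma-j-1})$ tends to $0$. Therefore $[u^j]S(\theta,u)=0$.

On the other hand, $S(\theta,u)=\sum_l1/(\theta_l-u)$. Here $\theta_l$ runs through the roots of $X(u)=X(\theta)$, counted with multiplicity and with one copy of $\theta$ removed. There is at least one such root, there are at most $r-1$, and none is zero. We have shown that $r-1$ consecutive power sums of the numbers $1/\theta_l$ vanish. This is impossible, because the Vandermonde matrix of the distinct values among them is invertible.
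\end{proof}

\subsection{The Contact Term}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(iii)]
Let $\gamma\geq5$ be an integer, and suppose that $\kappa=0$. By Lemma~\ref{lem:single}, $\theta\asymp1$. For $j=\gamma-2$, equations \eqref{eq:wj} and \eqref{eq:small} give
\[
w_{\gamma-2}=(-1)^\gamma\int_{\tau_0}^\theta f(\tau)\frac{d\tau}{\tau}+O(1)=(-1)^\gamma\big(f_\infty+o(1)\big)\log M.
\]
This is unbounded, in contradiction to \eqref{eq:bdd}.
\end{proof}

\section{Conclusion and Outlook}\label{sec:out}

The cubic matrix field theory can be renormalised with finitely many constants in every finite spectral dimension, and the limit is exactly solvable at each genus. To compute a correlation function, one chooses $c$ and $q$, forms $W$ by \eqref{eq:W}, runs the recursion \eqref{eq:TR}, and takes the divided differences \eqref{eq:dd}.

For spectra obeying Weyl's law, the smallest possible degree $d_{\min}$ of the potential satisfies
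\[
\frac{\D+8}{6}\leq d_{\min}\leq\max\big(3,\lfloor\D/2\rfloor\big).
\]
The linear growth in $\D$ is thus optimal, but we have not determined the constant. The converse statements refer to the actions \eqref{eq:action} and to Definition~\ref{def:ren}. They do not exclude other types of counterterms.

Finally, our results hold genus by genus, like those of \cite{Hock}. We make no claim about the sum over all genera, or about the convergence of the matrix integral at finite $V$.

\end{document}
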